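\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\fD}{\mathfrak D}
\nc{\fL}{\mathfrak L}
\nc{\cD}{\mathcal D}
\nc{\cE}{\mathcal E}
\nc{\cG}{\mathcal G}
\nc{\cK}{\mathcal K}
\nc{\cY}{\mathcal Y}
\nc{\BF}{\mathbb F}
\nc{\BZ}{\mathbb Z}
\nc{\Ran}{\on{Ran}}
\nc{\Hom}{\on{Hom}}
\nc{\Map}{\on{Map}}
\nc{\Fact}{\on{Fact}}
\nc{\Free}{\on{Free}}
\nc{\Add}{\on{Add}}
\nc{\Lie}{\on{Lie}}
\nc{\CE}{\on{CE}}
\nc{\res}{\mathrm{res}}
\nc{\id}{\mathrm{id}}
\nc{\pt}{\mathrm{pt}}
\nc{\un}{\mathrm{un}}
\nc{\Cch}{\mathrm C^{\mathrm{ch}}}
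\nc{\Lch}{\text{\rm Lie-alg}^{\mathrm{ch}}}
\nc{\Lun}{\text{\rm Lie-alg}^{\mathrm{ch,un}}}
\nc{\Com}{\text{\rm Com-coalg}^{\mathrm{ch}}}
\nc{\bch}{\boxtimes^{\mathrm{ch}}}
\nc{\oX}{\mathring X}

\begin{document}

\title{Unital chiral Koszul duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Francis and Gaitsgory identified non-unital chiral Lie algebras with non-unital factorization coalgebras, for D-modules on a scheme of any dimension. We prove the equivalence for unital objects, on every separated scheme of finite type and with coefficients of any characteristic. When the scheme has no isolated points, a unit requires no coherence data: a chiral Lie algebra comes from a unital factorization coalgebra, necessarily unique, if and only if it has a unit in the homotopy category, if and only if its derived center vanishes.
\end{abstract}

\maketitle
\tableofcontents

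\section{Introduction}

On a smooth curve, unital chiral algebras are equivalent to unital factorization algebras. This is Theorem 3.4.9 of the book \cite{BD} of Beilinson and Drinfeld. Francis and Gaitsgory \cite[Theorem 1.2.4]{FG} recognized the correspondence as an instance of Koszul duality, and so extended it to complexes of D-modules on a scheme of any dimension. Their theorem is about non-unital objects. Units are set aside in \cite[Remark 2.4.4]{FG}.

The non-unital duality has since been carried to $\ell$-adic sheaves \cite{Ho}, to manifolds \cite{Kn} and to families of curves \cite{Na}. Heuts \cite{He} has determined the largest subcategories on which operadic Koszul duality is an equivalence. On the unital side, homotopy coherent factorization structures were defined in \cite{Ga} and \cite{Ra}. In topology, Lurie proved that an $\cE_n$-algebra with a unit up to homotopy is unital in an essentially unique way \cite[Theorem 5.4.4.5]{Lu}. The closest precedent in algebraic geometry is \cite[Appendix C]{GLC}. It treats D-modules on a smooth curve, and compares unital factorization algebras with non-unital ones that receive a coherent homomorphism from the unit. The idea that unitality should be a property comes from these last two sources.

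This paper proves the unital equivalence in all dimensions, for singular as well as smooth schemes, and with integral or torsion coefficients. It also identifies the unital objects among the non-unital ones, by two criteria. One involves only the binary bracket in the homotopy category. The other does not mention a unit: it is the vanishing of the derived center.

\ssec{Why are units difficult?}

A unital structure on a factorization coalgebra $B$ consists of maps $B_S\to B_{S'}$ for all inclusions $S\subset S'$ of finite subsets of $X$, with an infinite system of compatibilities. A unit in a chiral Lie algebra is one map satisfying one equation. The source of that map is not the unit of the chiral tensor product, so it cannot be handled by adding a nullary operation to the Lie operad. Moreover, for complexes the equation may have several solutions, of which only one can be made coherent (Section \ref{sss:euler}).

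\ssec{Contents}

Fix a separated scheme $X$ of finite type over a field $k$, and a sheaf theory $\fD$ as in Section \ref{ss:sheaves}. The reader may take $\fD$ to be D-modules. We write $\otimes$ for the chiral tensor product on $\fD(\Ran X)$, and regard $\fD(X)$ as a full subcategory. As in \cite{FG}, $\Lch(X)\subset \Lch(\Ran X)$ consists of the Lie algebras whose underlying sheaf lies in $\fD(X)$.

\sssec{Units}

Put $u=\omega_X[-1]$. For $M\in\fD(X)$, the boundary map of the triangle
\begin{equation}\label{e:res}
\Delta_*M\to \omega_X\boxtimes M\to \jmath_*\jmath^*(\omega_X\boxtimes M)
\end{equation}
on $X^2$ defines the \emph{residue} $\res_M:u\otimes M\to M$. The sheaf $u$ is a chiral Lie algebra with bracket $\res_u$ (see Proposition \ref{p:add}).

\begin{definition}
Let $A\in\Lch(X)$. A map of sheaves $e:u\to A$ is a \emph{unit} if $[e,-]:u\otimes A\to A$ is homotopic to $\res_A$. It is a \emph{quasi-unit} if $[e,-]$ is homotopic to $\theta\circ\res_A$ for some automorphism $\theta$ of the sheaf $A$.

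We let $\Lun(X)\subset\Lch(X)_{u/}$ be the full subcategory of homomorphisms $u\to A$ that are units.
\end{definition}

The unit axiom is that of \cite[3.3.3]{BD}, read in the homotopy category. No homotopy is chosen. Let $\Fact^{\un}(X)$ be the $\infty$-category of factorization coalgebras on the unital Ran space (Definition \ref{d:fact}).

\begin{theorem}\label{t:main}
\emph{(a)} The Chevalley complex is an equivalence
$$\Cch:\Lch(\Ran X)\simeq\Com(\Ran X),$$
and it restricts to an equivalence $\Lch(X)\simeq\Fact(X)$.

\emph{(b)} The latter lifts to an equivalence of unital objects:
$$
\CD
\Lun(X) @>{\sim}>> \Fact^{\un}(X)\\
@VVV @VVV\\
\Lch(X) @>{\sim}>> \Fact(X).
\endCD
$$
\end{theorem}

For D-modules, part (a) is the main theorem of \cite{FG}. Its extension to other coefficients needs only one further observation, which Knudsen \cite{Kn} used for manifolds. Our contribution is part (b) and the next theorem, from which we deduce it.

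\sssec{Centers}

Let $\varphi:A\to A'$ be a map of chiral Lie algebras. Its \emph{centralizer} $Z(\varphi)\in\fD(\Ran X)$ is the object of derived invariants of the adjoint action:
$$\Hom(V,Z(\varphi))=\Hom_A(V,A'),\qquad V\in\fD(\Ran X).$$
On the right are maps of $A$-modules, with $A$ acting trivially on $V$. The \emph{center} of $A$ is $Z(A)=Z(\id_A)$. Denote by
$$G:\Fact^{\un}(X)\to\Fact(X)\simeq\Lch(X)$$
the functor that forgets the unit.

\begin{theorem}\label{t:property}
Suppose that $X$ has no isolated points. Then $G$ is an equivalence onto a (non-full) subcategory, which is described as follows.

\emph{(a)} For $A\in\Lch(X)$ the following are equivalent:
\begin{enumerate}
\item $A$ lies in the subcategory;
\item $A$ has a unit;
\item Zariski locally on $X$, $A$ has a quasi-unit;
\item $Z(A)=0$.
\end{enumerate}

\emph{(b)} Let $A,A'$ lie in the subcategory, with resulting units $1_A,1_{A'}$. For a homomorphism $\varphi:A\to A'$ the following are equivalent:
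\begin{enumerate}
\item $\varphi$ lies in the subcategory;
\item $\varphi\circ1_A$ and $1_{A'}$ are homotopic as maps of sheaves;
\item Zariski locally on $X$, $\varphi$ takes some quasi-unit to a quasi-unit;
\item $Z(\varphi)=0$.
\end{enumerate}
\end{theorem}

In particular, the space of unital structures on a factorization coalgebra is empty or contractible. This fails whenever $X$ has an isolated point, and it fails for coalgebras that do not factorize (Section \ref{ss:sharp}).

\sssec{The method}

A Lie algebra with vanishing derived center splits off from every Lie algebra that contains it as an ideal. We prove a version of this for homomorphisms in Section \ref{s:lie}. In Section \ref{s:vanishing} we show that a quasi-unit forces the center to vanish: integrating it around one of the points contracts the Chevalley cochain complex. In Section \ref{s:proof} we apply both facts to the algebras obtained by repeatedly adjoining a unit, and this produces all the higher coherences.

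\ssec{Sheaves}\label{ss:sheaves}

\sssec{}

We use the $\infty$-categorical conventions of \cite[Sect.~1.3]{FG}. We write $\Map$ for mapping spaces and $\Hom$ for mapping complexes. Degrees are cohomological. All schemes are separated and of finite type over $k$.

Let $\Lambda\neq0$ be a commutative noetherian ring. A \emph{sheaf theory} is a right lax symmetric monoidal functor $\fD$ from schemes and correspondences to stable presentable $\infty$-categories and continuous functors. Thus we have functors $f^!$, $f_*$ and $\boxtimes$, satisfying base change and the projection formula, and $\fD(Y)$ has a tensor product $\otimes^!$ with unit $\omega_Y$. We require:

\begin{itemize}
\item[(S1)] $\fD(\emptyset)=0$ and $\fD(\pt)=\on{Mod}_\Lambda$. For a closed embedding $\imath$ with open complement $\jmath$, base change exhibits $\imath_*$ as left adjoint to $\imath^!$ and $\jmath_*$ as right adjoint to $\jmath^*:=\jmath^!$, and $\imath_*\imath^!\to\id\to\jmath_*\jmath^*$ is an exact triangle.
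\item[(S2)] Let $Y$ be affine, connected and of positive dimension, with structure map $\pi$. Then $R_Y=\Hom(\omega_Y,\omega_Y)$ and $C_Y=\pi_*\omega_Y$ are perfect over $\Lambda$. For every residue field $\BF$ of $\Lambda$, the algebra $R_Y\otimes_\Lambda\BF$ lies in degrees $\geq0$ and its $H^0$ is a field, while $C_Y\otimes_\Lambda\BF$ lies in degrees $<0$.
\end{itemize}

We extend $\fD$ to prestacks by limits under $!$-pullback. Direct images along schematic maps are then defined by base change.

\sssec{}

The standard examples are the following (see \cite{GR}, \cite{LZ} for the functoriality):
\begin{itemize}
\item D-modules, with $\Lambda=k$ of characteristic $0$;
\item ind-constructible \'etale sheaves, with $k$ algebraically closed of characteristic $\neq\ell$ and $\Lambda=\BZ/\ell^n$, $\BZ_\ell$ or $\mathbb Q_\ell$;
\item ind-constructible sheaves in the analytic topology, with $k=\mathbb C$ and any $\Lambda$.
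\end{itemize}
Constructible complexes are required to have perfect stalks. In each case $R_Y$ is the cohomology of $Y$ and $C_Y$ is its Borel--Moore homology. The last condition of (S2) holds because $Y$ has no proper connected component.

\section{Unital factorization coalgebras}

This section adapts constructions of \cite{FG}, \cite{Ga} and \cite{Ra} to our coefficients. Our description of factorization structures as monoidal sections is a variant of those in \cite[Sect.~8]{Ra} and \cite[Sect.~10.6]{CF}.

\ssec{Sheaves on the unital Ran space}

\sssec{}

Let $\cG$ be the category of finite simple graphs, possibly empty. A morphism is a map of vertex sets that takes edges to edges, and we call it a \emph{surjection} if it is onto on vertices. Finite sets are regarded as graphs without edges.

For a graph $\Gamma$ with vertex set $I$, let $X^\Gamma\subset X^I$ be the open locus where adjacent vertices go to distinct points. For the complete graph we write $\oX^I$. A morphism $g:\Gamma\to\Gamma'$ induces $\Delta(g):X^{\Gamma'}\to X^\Gamma$.

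The \emph{join} $\Gamma_1*\Gamma_2$ is the disjoint union with all edges between the two parts added. It makes $\cG$ symmetric monoidal. Since $X^{\Gamma_1*\Gamma_2}$ is open in $X^{\Gamma_1}\times X^{\Gamma_2}$, the functor $\Gamma\mapsto\fD(X^\Gamma)$, $g\mapsto\Delta(g)^!$, is right lax symmetric monoidal. Let $\cD\to\cG$ be the resulting symmetric monoidal coCartesian fibration.

\begin{definition}
$\fD(\Ran^{\un}X)$ is the $\infty$-category of sections of $\cD\to\cG$ that are coCartesian along surjections. $\fD(\Ran_\emptyset X)$ is the $\infty$-category of coCartesian sections over the subcategory of surjections.
\end{definition}

Such a section is determined by its restriction to finite sets. So an object of $\fD(\Ran^{\un}X)$ is a family $M_I\in\fD(X^I)$ with coherent maps $\Delta(g)^!M_I\to M_J$ for all $g:I\to J$, invertible when $g$ is onto. Likewise
$$\fD(\Ran_\emptyset X)=\on{Mod}_\Lambda\times\fD(\Ran X),$$
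where the first factor corresponds to $I=\emptyset$. Limits and colimits are computed termwise. By (S1), a map is invertible if it is so over every $\oX^I$.

Let $\Delta^I_*:\fD(X^I)\to\fD(\Ran_\emptyset X)$ be left adjoint to evaluation. Let $\Add$ be left adjoint to the restriction $\fD(\Ran^{\un}X)\to\fD(\Ran_\emptyset X)$.

\begin{lemma}\label{l:strata}
The natural maps
$$\bigoplus_{g:I\twoheadrightarrow J}\Delta(g)^!M\to(\Delta^I_*M)_J
\qquad\text{and}\qquad
\bigoplus_{g:I\subset J}\Delta(g)^!M_I\to\Add(M)_J$$
are invertible over $\oX^J$. In the second map, $I$ runs over all subsets of $J$.
\end{lemma}

\begin{proof}
Work over finite sets, with either all maps or only surjections, and first allow arbitrary sections. Evaluation at $I$ then has the left adjoint
$$L_I(M)_J=\bigoplus_{g:I\to J}\Delta(g)^!M.$$
Left Kan extension from surjections to all maps is given by the second sum in the statement, because a map factors uniquely through its image.

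It remains to show that localizing onto the sections that are coCartesian along surjections does not change restrictions to $\oX^J$. This localization is generated by the maps
$$L_{I'}(M)\to L_I(\Delta(f)_*M),\qquad f:I\twoheadrightarrow I',\quad M\in\fD(X^{I'}).$$
By base change, the restriction of $\Delta(g)^!\Delta(f)_*M$ to $\oX^J$ is that of $\Delta(g')^!M$ if $g=g'f$, and is zero if $g$ does not factor through $f$. So restriction to $\oX^J$ inverts these maps. It is also continuous, which proves the claim.
\end{proof}

In particular, $\Delta^{\pt}_*$ identifies $\fD(X)$ with the sheaves on $\Ran X$ that vanish on $\oX^J$ for $|J|\geq2$.

\ssec{The chiral tensor product}

\sssec{}

Apply Day convolution \cite[Sect.~2.2.6]{Lu} to the opposite categories. For either kind of section, this gives an $\infty$-operad in which a map from $M$ to a tuple $(N_1,\dots,N_n)$ is a natural transformation
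$$M_{\Gamma_1*\dots*\Gamma_n}\to\bigl((N_1)_{\Gamma_1}\boxtimes\dots\boxtimes(N_n)_{\Gamma_n}\bigr)\big|_{X^{\Gamma_1*\dots*\Gamma_n}}.$$
The counital commutative coalgebras are the left lax symmetric monoidal sections.

A map from $\Gamma$ to a join amounts to a decomposition of the vertices of $\Gamma$ together with maps out of the induced subgraphs. Hence these transformations are represented by the section
\begin{equation}\label{e:tensor}
(N_1\otimes\dots\otimes N_n)_I=\bigoplus_{I=I_1\sqcup\dots\sqcup I_n}(N_1)_{I_1}\bch\dots\bch(N_n)_{I_n}.
\end{equation}
Here $\bch$ is the external product followed by $\jmath_*\jmath^*$, for $\jmath$ the locus where points from different factors are distinct. By base change, \eqref{e:tensor} is coCartesian along surjections and is associative. Thus both $\infty$-categories are symmetric monoidal, and so is the restriction functor. The unit $\Lambda_\emptyset$ equals $\Lambda$ at the empty graph and zero elsewhere.

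\sssec{}

Comparing \eqref{e:tensor} with Lemma \ref{l:strata} gives $\Delta^I_*M\otimes\Delta^J_*M'\simeq\Delta^{I\sqcup J}_*(M\bch M')$. So on $\fD(\Ran X)$ the product is $\bch$ followed by the left adjoint of $\on{union}^!$, which is the chiral tensor product of \cite{FG}. In particular, for $N\in\fD(X)$,
\begin{equation}\label{e:hom}
\Hom(N_1\otimes\dots\otimes N_n,N)\simeq\Hom(N_1\bch\dots\bch N_n,\delta_*N),
\end{equation}
where $\delta:X\to(\Ran X)^n$ is the small diagonal. On the right, a factor $\Delta^I_*M$ may be replaced by the sheaf $M$ on $X^I$.

\begin{definition}\label{d:fact}
$\Fact^{\un}(X)$, resp.\ $\Fact(X)$, is the $\infty$-category of those counital commutative coalgebras in $\fD(\Ran^{\un}X)$, resp.\ $\fD(\Ran_\emptyset X)$, which are symmetric monoidal as sections.
\end{definition}

Discarding the value $\Lambda$ at the empty set identifies $\Fact(X)$ with the subcategory of $\Com(\Ran X)$ defined in \cite[Definition 2.4.7]{FG}. By (S1), it is enough to check the factorization condition on complete graphs.

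\ssec{Non-unital duality}

We prove Theorem \ref{t:main}(a), following \cite[Sect.~5]{FG}.

\sssec{}

We use \cite[Propositions 4.1.2 and 4.2.1]{FG}, which make no assumption on the characteristic. Let $\mathcal C$ be a pro-nilpotent tensor $\infty$-category, and let $\mathcal O$ be an operad with $\mathcal O(0)=0$ and $\mathcal O(1)$ the unit. Then the bar construction is an equivalence from $\mathcal O$-algebras in $\mathcal C$ to divided power coalgebras over the dual cooperad.

The $\infty$-category $\fD(\Ran X)$ is pro-nilpotent by the argument of \cite[Sect.~5.1]{FG}, which uses only (S1) and \eqref{e:tensor}. Namely, it is the limit of the categories of sheaves on the loci of at most $n$ points, under $!$-restriction functors, which preserve limits and colimits. The kernel $\mathcal J_n$ of the $n$-th restriction consists of the $M$ with $M_I=0$ for $|I|\leq n$, and \eqref{e:tensor} gives $\mathcal J_{n-1}\otimes\fD(\Ran X)\subset\mathcal J_n$.

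The dual of the operad $\Lie$ is the shifted commutative cooperad, already over $\BZ$ \cite{Fr1}. The group $\Sigma_n$ freely permutes the decompositions of a set $I$ into $n$ non-empty parts. By \eqref{e:tensor}, the action of $\Sigma_n$ on $(M^{\otimes n})_I$ is therefore induced from the trivial group. So all norm maps are invertible, and divided power coalgebras are the same as coalgebras. This gives the first equivalence.

\sssec{}

The Chevalley complex $\Cch(A)$ is filtered with subquotients $(A[1]^{\otimes n})_{\Sigma_n}$ for $n\geq1$. In particular $\Cch(A)_{\pt}=A_{\pt}[1]$. Over $\oX^I$, the $n$-th subquotient is the sum, over the partitions of $I$ into $n$ blocks $I_1,\dots,I_n$, of the external products of the $A_{I_j}[1]$. The iterated coproduct
$$\Cch(A)_I\big|_{\oX^I}\to(A_{\pt}[1])^{\boxtimes I}\big|_{\oX^I}$$
is the projection onto the top subquotient, $n=|I|$. Factorization means that all these maps are invertible.

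If $A\in\fD(X)$, the lower subquotients vanish, so $\Cch(A)$ factorizes. Otherwise choose $I$ of minimal cardinality with $|I|\geq2$ and $A_I|_{\oX^I}\neq0$. The fiber of the projection is then $A_I[1]|_{\oX^I}\neq0$, so $\Cch(A)$ does not factorize. \qed

\ssec{Adding a unit}

The underlying sheaf of $G(B)$ is $B_{\pt}[-1]$.

\begin{prop}\label{p:add}
\emph{(a)} $\Fact^{\un}(X)$ has geometric realizations. The functor $G$ preserves them and is conservative.

\emph{(b)} $G$ has a left adjoint $F$. The initial object $F(0)$ is the section $\omega$, so that $u=GF(0)$ is a chiral Lie algebra. For the monad $T=GF$, the natural map of sheaves $A\oplus u\to T(A)$ is invertible.

\emph{(c)} For $A=G(B)$, the map $1_A:u\to A$ induced by $F(0)\to B$ is a unit.
\end{prop}

\begin{proof}
(a) Colimits of coalgebras are computed on the underlying sheaves, and sifted colimits preserve the factorization condition. A map of factorization coalgebras that is invertible over $X$ is invertible over every $\oX^I$.

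(b) Since restriction is symmetric monoidal, its adjunction with $\Add$ lifts to commutative coalgebras. We check that $\Add(B)$ factorizes if $B$ does. Its value at the empty set is $\Lambda$. Let $J=J_1\sqcup J_2$, and decompose $\Add(B)$ over $\oX^J$, $\oX^{J_1}$ and $\oX^{J_2}$ by Lemma \ref{l:strata}. The unit of the adjunction is a map of coalgebras, and coproducts are natural for inclusions of graphs. Hence the coproduct of $\Add(B)$ over $\oX^J$ is the direct sum, over $I\subset J$, of the pullbacks of the maps
$$B_I\big|_{\oX^I}\to(B_{I\cap J_1}\boxtimes B_{I\cap J_2})\big|_{\oX^I}.$$
These are invertible. The remaining assertions follow from the same lemma.

(c) The bracket of $A$ is the first differential of the Chevalley filtration. So it is the boundary map of the triangle
$$\Delta_*B_{\pt}\to B_{\{1,2\}}\to\jmath_*\jmath^*(B_{\pt}\boxtimes B_{\pt}),$$
up to a shift and a universal sign, which we absorb into the definition of $\res$. The inclusion $\{2\}\subset\{1,2\}$ gives a map $\omega_X\boxtimes B_{\pt}\to B_{\{1,2\}}$. It is the identity on the diagonal and $1_A[1]\boxtimes\id$ off the diagonal. Comparison with \eqref{e:res} gives $[1_A,-]\simeq\res_A$.
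\end{proof}

By (a) and the Barr--Beck--Lurie theorem, $G$ is monadic. By (b), the iterated unit of $T$ fits into a fiber sequence of Lie algebras
\begin{equation}\label{e:ideal}
A\to T^n(A)\to T^n(0),\qquad n\geq0.
\end{equation}

\section{Centralizers in Lie algebras}\label{s:lie}

In this section Lie algebras and their modules are taken in $\fD(\Ran X)$. No geometry is used.

\ssec{The Chevalley cochain complex: recollections}

\sssec{}

The classical formulas of Lie algebra cohomology hold here with integral coefficients, because they hold in the universal example. A Lie algebra $A$ defines a continuous symmetric monoidal functor $M\mapsto M\circ_{\Lie}A$ from the derived category of right modules over the operad $\Lie$ to $\fD(\Ran_\emptyset X)$; compare \cite{Fr2}. It takes the right module $\fL=\Lie$ to $A$.

For a finite set $I$, the group $\fL(I)$ is the multilinear part of the free Lie ring on $I$, and $\Sigma_n$ freely permutes the summands of $\fL^{\otimes n}(I)$. So $U(\fL)$ and $\wedge^n\fL$ can be formed without deriving. Free Lie rings are free abelian groups, so the standard complex $U(\fL)\otimes\wedge^\bullet\fL$ resolves the trivial module \cite[Ch.~XIII, Sect.~7]{CE}. We denote the images of $U(\fL)$ and $\wedge^n\fL$ by $U(A)$ and $\wedge^nA$. An $A$-module is the same as a left $U(A)$-module.

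\sssec{}\label{sss:tower}

Let $N$ be an $A$-module, and let $V\in\fD(\Ran X)$ carry the trivial action. The stupid truncations of the standard complex present $\Hom_A(V,N)$ as the limit of a tower $Z_n$, with $Z_{-1}=0$ and
$$\on{fib}(Z_n\to Z_{n-1})=\Hom(\wedge^nA\otimes V,N)[-n].$$
The connecting maps make the graded groups
$$\CE^n(V,N)=H^*\Hom(\wedge^nA\otimes V,N)$$
into a complex, with the usual Chevalley differential $d$.

Define $\iota:\CE^n(V,N)\to\CE^{n-1}(A\otimes V,N)$ by $(\iota f)(\xi,a,v)=f(a\wedge\xi,v)$. The action on $A\otimes V$ is again trivial. Cartan's formula reads
\begin{equation}\label{e:cartan}
(d\iota f+\iota df)(\xi,a,v)=a\cdot f(\xi,v)-f([a,\xi],v).
\end{equation}
Elements are shorthand for composites in the homotopy category, with the Koszul sign rule. For instance, $[a,\xi]$ stands for
\begin{equation}\label{e:ad}
A\otimes\wedge^nA\to A\otimes A\otimes\wedge^{n-1}A\xrightarrow{[\,,\,]\otimes\id}A\otimes\wedge^{n-1}A\to\wedge^nA.
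\end{equation}
Formula \eqref{e:cartan} holds because it comes from an identity between maps $\fL\otimes\wedge^n\fL\to U(\fL)\otimes\wedge^n\fL$, which can be checked in free Lie rings.

\begin{lemma}\label{l:acyclic}
If $\CE^\bullet(V,N)$ is acyclic, then $\Hom_A(V,N)=0$.
\end{lemma}

\begin{proof}
We show by induction that $H^*Z_{n+1}\to H^*Z_n$ is zero. Let $z$ be in its image. By induction $z$ maps to zero in $H^*Z_{n-1}$, so it comes from some $f\in\CE^n(V,N)$. Since $z$ lifts to $Z_{n+1}$, we have $df=0$. Hence $f$ is a coboundary, and $z=0$. The Milnor sequence now shows that the limit vanishes.
\end{proof}

\ssec{Extending homomorphisms from an ideal}

\begin{prop}\label{p:extend}
Let $\varphi:A\to A'$ be a homomorphism with $Z(\varphi)=0$, and let $A\to P\to Q$ be a fiber sequence of Lie algebras. Then the space $\Map_{A/}(P,A')$ of extensions of $\varphi$ to $P$ is contractible.
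\end{prop}

The proof reduces to the following computation.

\begin{lemma}\label{l:free}
For any $\varphi:A\to A'$ and any $V\in\fD(\Ran X)$,
$$\Map_{A/}(A\times\Free(V),A')\simeq\Map(V,Z(\varphi)).$$
\end{lemma}

\begin{proof}
Consider pairs $(A,M)$ of a Lie algebra and a module over it. Let $\Phi$ be left adjoint to the functor $L\mapsto(L,L)$ given by the adjoint action. Then $\Map_{A/}(\Phi(A,M),A')$ is the space of $A$-module maps $M\to A'$.

We claim that the natural map of underlying objects $A\oplus\Free(M)\to\Phi(A,M)$ is invertible. Both sides preserve sifted colimits, so we may assume that the pair is free:
$$A=\Free(W),\qquad M=\bigoplus_{n\geq0}W^{\otimes n}\otimes W'.$$
Then $\Phi(A,M)=\Free(W\oplus W')$, and the claim is Lazard's elimination theorem \cite[Ch.~II, \S2.9]{Bo}. The multilinear part of that theorem is an isomorphism of symmetric sequences in two variables over $\BZ$, so it applies in our category.

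If $M=V$ has the trivial action, then $(A,V)=(A,0)\times(0,V)$. This gives a map $\Phi(A,V)\to A\times\Free(V)$ under $A$. Its composite with the map of the claim is the identity of $A\oplus\Free(V)$, so it is invertible.
\end{proof}

\sssec{Proof of Proposition \ref{p:extend}}

Call a Lie algebra $P$ under $A$ \emph{good} if $\Map_{A/}(P,A')$ is contractible. Good objects are closed under geometric realizations. By Lemma \ref{l:free}, every $A\times\Free(V)$ is good. The functor $A\times(-)$ preserves geometric realizations, and every Lie algebra is a realization of free ones. Hence $A\times L$ is good for every $L$.

Now let $P_\bullet$ be the \v Cech nerve of $A\to P$. Its degeneracies make it a simplicial object under $P_0=A$. In a stable $\infty$-category, the realization of the \v Cech nerve of any map is the target. Limits and realizations of Lie algebras are computed on the underlying objects, so $|P_\bullet|\simeq P$.

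On the other hand, $P_\bullet$ is the base change to $P$ of the \v Cech nerve of $0\to Q$. Therefore $P_n\simeq A\times(\Omega Q)^n$ under $A$, where $\Omega Q=0\times_Q0$. So each $P_n$ is good, and hence $P$ is good. \qed

\section{The vanishing theorem}\label{s:vanishing}

\ssec{Statement and reduction to the affine case}

\begin{theorem}\label{t:vanishing}
Suppose that $X$ has no isolated points, and let $\varphi:A\to A'$ be a map in $\Lch(X)$. Suppose that, Zariski locally, $A$ has a quasi-unit $e$ such that $\varphi\circ e$ is a quasi-unit of $A'$. Then $Z(\varphi)=0$.
\end{theorem}

Write $N$ for $A'$ regarded as an $A$-module. We must show that $\Hom_A(V,N)=0$ for every $V\in\fD(\Ran X)$.

\sssec{}

For an open $W\subset X$, restriction to $\Ran W$ is continuous and symmetric monoidal. For any $S\in\fD(\Ran X)$, the presheaf $W\mapsto\Hom(S|_W,N|_W)$ satisfies Zariski descent. Indeed, it is enough to treat the generators $S=\Delta^I_*M$, for which the presheaf is
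$$W\mapsto\Hom\bigl(M,\delta_*(\jmath_W)_*\jmath_W^*N\bigr).$$
By the tower of Section \ref{sss:tower}, the presheaf $W\mapsto\Hom_{A|_W}(V|_W,N|_W)$ satisfies descent as well.

Since $X$ is separated, it suffices to prove the vanishing on all sufficiently small connected affine opens. So for the rest of this section we assume that $X$ is affine, connected and of positive dimension, and that $e$ is defined on all of $X$.

\ssec{Integration around a point}

\sssec{}

Let $\cE=u\bch\omega_X$, a sheaf on $X\times X$ with coordinates $(y,x)$. Put $\cK=(\on{pr}_2)_*\cE$. The direct image of the triangle $\cE\to\Delta_*\omega_X\to\omega_{X\times X}$, whose first map is the residue, is a triangle
\begin{equation}\label{e:K}
\cK\xrightarrow{r}\omega_X\xrightarrow{c}C_X\otimes_\Lambda\omega_X.
\end{equation}
On the affine line, the form $dy/(y-x)$ gives a section of $r$. In general there is no section, and Lemma \ref{l:generate} will serve as a substitute.

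\sssec{}

Let $\cY$ be a finite product of copies of $X$ and $\Ran X$, with a distinguished factor $x:\cY\to X$. Let $p:X\times\cY\to\cY$ be the projection, and call the new coordinate $y$. All small diagonals are denoted by $\delta$. For $S\in\fD(\cY)$ put
$$\cE\cdot S=(\id\times x)^!\cE\otimes^!p^!S,\qquad \cK\cdot S=x^!\cK\otimes^!S\simeq p_*(\cE\cdot S).$$
We say that we \emph{allow poles} along a closed locus when we apply $\jmath_*\jmath^*$ for its complement. Thus $\cE\cdot S$ is $u\boxtimes S$ with poles allowed along $y=x$ only, and it maps to $u\bch S$.

Given $f:u\bch S\to\delta_*N$, restrict it to $\cE\cdot S$ and apply $p_*$. Since $p\circ\delta=\delta$, the result is a map
$$\textstyle\oint f:\cK\cdot S\to\delta_*N.$$
The same definition applies to maps of any degree, and it is natural in $S$. For a map $f:S\to\delta_*N$, we write $A\cdot f$ for the composite
$$A\bch S\to A\bch\delta_*N\to\delta_*N$$
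whose second arrow is the action.

\begin{lemma}\label{l:integral}
The following identities hold in the homotopy category, after reordering the factors.
\begin{enumerate}
\item $\oint(A\cdot f)=A\cdot\oint f$, for $f:u\bch S\to\delta_*N$.
\item $\oint\bigl(f\circ(\res_A\bch\id_S)\bigr)=0$, for $f:A\bch S\to\delta_*N$.
\item $\oint\bigl(\res_N\circ(\id_u\bch f)\bigr)=f\circ r$, for $f:S\to\delta_*N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be the coordinate that carries $A$.

(1) For $S'\in\fD(X\times\cY)$, let $\Theta(S')$ be $A\boxtimes S'$ with poles allowed where $z$ meets a point of the factor $\cY$. No poles are added along $z=y$. Then $\Theta(\cE\cdot S)=\cE\cdot(A\bch S)$. The natural map $\Theta(S')\to A\bch S'$ is invertible for $S'=\delta_*N$, because $y=x$ on the support of this sheaf. So the restriction of $A\cdot f$ to $\cE\cdot(A\bch S)$ is $\Theta(f|_{\cE\cdot S})$ followed by the action. The pole locus of $\Theta$ does not involve $y$, so base change and the projection formula give $p_*\Theta(S')\simeq A\bch p_*S'$. The identity follows.

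(2) The sheaf $\cE\cdot(A\bch S)$ has no poles along $y=z$. So its map to $u\bch A\bch S$ factors through $(u\boxtimes A)\bch S$. The composite $u\boxtimes A\to u\bch A\to\Delta_*A$ is null, by \eqref{e:res}.

(3) We have $\cE\cdot\delta_*N=u\bch\delta_*N$, and on this sheaf $\res_N$ is induced by $\cE\to\Delta_*\omega_X$. Applying $p_*$, we find that the left side is
$$\cK\cdot S\xrightarrow{\cK\cdot f}\cK\cdot\delta_*N\xrightarrow{r}\delta_*N.$$
This equals $f\circ r$ by naturality of $r$.
\end{proof}

\sssec{}\label{sss:integral on Ran}

Let $M\in\fD(X^I)$ with $I\neq\emptyset$, and let $x$ be one of the coordinates of $X^I$. Put
$$V=\Delta^I_*M,\qquad V'=\Delta^I_*(\cK\cdot M),$$
so that $r$ induces a map $V'\to V$. For $L\in\fD(\Ran X)$, take $S=L\bch M$. By \eqref{e:hom} we obtain a map
$$\textstyle\oint:H^*\Hom(L\otimes u\otimes V,N)\to H^*\Hom(L\otimes V',N),$$
natural in $L$. For $L=\Lambda_\emptyset$ we take $S=M$.

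If $L=L_1\otimes L_2$, the same map is obtained from $S=L_1\bch L_2\bch M$. Indeed, the two descriptions of the $\Hom$ groups are related by pulling back along the union map and composing with $L_1\bch L_2\to\on{union}^!L$. The operation $\oint$ commutes with the first step by base change, and with the second by naturality. So Lemma \ref{l:integral} applies to these maps.

\ssec{The contracting homotopy}

\begin{lemma}\label{l:contract}
In the situation of Section \ref{sss:integral on Ran}, suppose that $r:V'\to V$ has a section $s$. Then $\Hom_A(V,N)=0$.
\end{lemma}

\begin{proof}
The Chevalley differential is the sum of two terms. One is precomposition with a map $\wedge^{n+1}A\to\wedge^nA$. The other is $f\mapsto A\cdot f$, followed by precomposition with $\wedge^{n+1}A\to A\otimes\wedge^nA$. By naturality and Lemma \ref{l:integral}(1), the map
$$\textstyle\oint:\CE^\bullet(u\otimes V,N)\to\CE^\bullet(V',N)$$
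commutes with $d$. Let $h$ be the composite
\begin{multline*}
\CE^n(V,N)\xrightarrow{\iota}\CE^{n-1}(A\otimes V,N)\xrightarrow{e^*}\CE^{n-1}(u\otimes V,N)\\
\xrightarrow{\oint}\CE^{n-1}(V',N)\xrightarrow{s^*}\CE^{n-1}(V,N).
\end{multline*}
The last three arrows are chain maps. So $(dh+hd)f$ is the image of the right side of \eqref{e:cartan} under $s^*\oint e^*$.

By hypothesis, $e$ acts on $A$ by $\theta\circ\res_A$ and on $N$ by $\theta'\circ\res_N$, where $\theta'$ is invertible. By \eqref{e:ad} and Lemma \ref{l:integral}(2), the second term of \eqref{e:cartan} contributes zero. By Lemma \ref{l:integral}(3), the first term contributes $\theta'\circ f\circ r\circ s$. Therefore
$$(dh+hd)f=\theta'\circ f.$$
So the bijection $f\mapsto\theta'\circ f$ is a null-homotopic chain map. Hence $\CE^\bullet(V,N)$ is acyclic, and Lemma \ref{l:acyclic} applies.
\end{proof}

It remains to see that there are enough sheaves to which this lemma applies. This is where we use (S2).

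\begin{lemma}\label{l:generate}
The sheaf $\omega_X$ lies in the subcategory generated, under colimits and shifts, by the sheaves $P$ for which $r\otimes^!P:\cK\otimes^!P\to P$ has a section.
\end{lemma}

\begin{proof}
By \eqref{e:K}, a section exists when $c\otimes^!P$ is null. Put $R=R_X$, and consider the continuous symmetric monoidal functor
$$\omega_X\otimes_R(-):\on{Mod}_R\to\fD(X).$$
Since $C_X$ is perfect, $c$ is the image of an $R$-linear map $c:R\to C_X\otimes_\Lambda R$. So it suffices to generate $R$ by modules $Q$ for which $c\otimes_RQ$ is null.

The residue fields of a noetherian ring generate its derived category \cite[Theorem 2.8]{Ne}. It is therefore enough to generate $R_\BF=R\otimes_\Lambda\BF$ for each residue field $\BF$. By (S2), $R_\BF$ is an algebra over its connective cover, the field $\BF'=H^0(R_\BF)$. Choose a strictly unital minimal $A_\infty$-model \cite[Ch.~3]{LH} on the finite-dimensional space
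$$H=H^*(R_\BF)=\BF'\oplus H^{>0}.$$

The operation $m_n$ has degree $2-n$. So when all its inputs lie in $H^{>0}$, its output has larger degree than each input. Hence $H$ is augmented, and the ideals $H^{\geq i}$ form a finite filtration whose subquotients are sums of shifts of the augmentation module $\BF'$. Thus $\BF'$ generates $R_\BF$.

The reduced bar complex of $H$ lies in degrees $\geq0$, so
$$\on{Ext}^i_{R_\BF}(\BF',\BF')=0\qquad\text{for }i>0.$$
The map $c\otimes_R\BF'$ is $R_\BF$-linear. By (S2), its target is a finite sum of modules $\BF'[i]$ with $i>0$. So it is null.
\end{proof}

\sssec{Proof of Theorem \ref{t:vanishing}}

The class of $V$ with $\Hom_A(V,N)=0$ is closed under colimits and shifts. By Lemma \ref{l:contract}, it contains $\Delta^I_*(x^!P\otimes^!M)$ for every $M\in\fD(X^I)$ and every $P$ as in Lemma \ref{l:generate}. By the latter lemma, it contains every $\Delta^I_*M$. These objects generate $\fD(\Ran X)$. \qed

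\section{Proof of the main theorems}\label{s:proof}

\ssec{Unitality as a property}

We prove Theorem \ref{t:property}, so $X$ has no isolated points in this subsection. In both parts, (1) implies (2) by Proposition \ref{p:add}(c) and the naturality of $1_A$. Clearly (2) implies (3), and (3) implies (4) by Theorem \ref{t:vanishing}. It remains to show that $G$ is an equivalence onto a subcategory and that (4) implies (1).

\sssec{Morphisms}\label{sss:morphisms}

Let $B,B'\in\Fact^{\un}(X)$, and put $A=G(B)$ and $A'=G(B')$. By monadicity, $B$ is the realization of its bar resolution $FT^\bullet(A)$. Hence
$$\Map(B,B')\simeq\on{Tot}\Map(T^\bullet(A),A').$$
The codegeneracies map this cosimplicial space to the constant one $\Map(A,A')$, by restriction along $A\to T^n(A)$. On totalizations this is the map induced by $G$. So the fiber of $\Map(B,B')\to\Map(A,A')$ over $\varphi$ is
$$\on{Tot}\Map_{A/}(T^\bullet(A),A').$$

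If $Z(\varphi)=0$, every term is contractible, by \eqref{e:ideal} and Proposition \ref{p:extend}. So the fiber is contractible. Conversely, if the fiber is non-empty, then $\varphi$ takes $1_A$ to $1_{A'}$, and $Z(\varphi)=0$ by Theorem \ref{t:vanishing}.

Thus $G$ identifies $\Map(B,B')$ with the union of those components of $\Map(A,A')$ on which the centralizer vanishes. These include all invertible $\varphi$, since for them $Z(\varphi)\simeq Z(A)=0$. It follows that $G$ is an equivalence onto a subcategory closed under isomorphisms, and part (b) is proved. In particular, a diagram in $\Lch(X)$ lifts to $\Fact^{\un}(X)$ as soon as its objects lift and its arrows have vanishing centralizers.

\sssec{Objects}

Suppose that $Z(A)=0$. By \eqref{e:ideal} and Proposition \ref{p:extend}, the identity of $A$ extends to a homomorphism $T^n(A)\to A$. This splits \eqref{e:ideal}:
\begin{equation}\label{e:split}
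T^n(A)\simeq A\times T^n(0).
\end{equation}
A map from $u$ to a product of chiral Lie algebras is a unit exactly when both of its components are. Taking $n=1$, we obtain a unit $e$ of $A$.

The object $\Lambda_\emptyset$ is a unital factorization coalgebra with $G(\Lambda_\emptyset)=0$. Let $W_\bullet$ be its bar resolution, so that $G(W_n)=T^{n+1}(0)$ and $|G(W_\bullet)|=0$. Consider the simplicial chiral Lie algebra
$$A\times G(W_\bullet).$$
By \eqref{e:split}, its terms lie in the essential image of $G$. Its structure maps take the unit $(e,1)$ to the unit $(e,1)$, so their centralizers vanish by Theorem \ref{t:vanishing}. By Section \ref{sss:morphisms}, it lifts to a simplicial object $B_\bullet$ of $\Fact^{\un}(X)$. Proposition \ref{p:add}(a) now gives
$$G(|B_\bullet|)\simeq A\times|G(W_\bullet)|\simeq A.$$
This completes the proof of Theorem \ref{t:property}. \qed

\ssec{The unital equivalence}

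We prove Theorem \ref{t:main}(b). Since $F(0)$ is initial, Proposition \ref{p:add}(c) lifts $G$ to a functor
\begin{equation}\label{e:unital}
\Fact^{\un}(X)\to\Lun(X).
\end{equation}
We must show that it is an equivalence.

\sssec{The case of no isolated points}

Let $A=G(B)$ and $A'=G(B')$. By Theorem \ref{t:property}, the component of $1_{A'}$ in $\Map(u,A')$ is $\Map(F(0),B')$, which is contractible. So $\Map_{u/}(A,A')$ is the union of those components of $\Map(A,A')$ for which $\varphi\circ1_A$ lies in the component of $1_{A'}$. By Theorem \ref{t:property}(b), this union is $\Map(B,B')$. Hence \eqref{e:unital} is fully faithful.

Now let $e:u\to A$ be a homomorphism that is a unit. By Theorem \ref{t:property}(a), $A\simeq G(B)$ for some $B$. The homomorphism $e$ takes the unit $\id_u$ to a unit, so by Theorem \ref{t:property}(b) it lifts to a map $F(0)\to B$. Hence \eqref{e:unital} is essentially surjective.

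\sssec{The general case}\label{sss:isolated}

Write $X=X'\sqcup X_0$, where $X_0$ consists of the isolated points. Give $\fD(X_0)$ the zero tensor product. Then the restriction
$$\fD(\Ran X)\to\fD(\Ran X')\times\fD(X_0)$$
is continuous and symmetric monoidal, so its adjunction with its right adjoint lifts to Lie algebras. The subsets $(X')^I$ and $\delta(X_0)$ are open and closed in $X^I$. Testing against the generators $\Delta^I_*M$, we see that the right adjoint takes $(N',N_0)\in\fD(X')\times\fD(X_0)$ to $N'\oplus N_0\in\fD(X)$. Therefore
$$\Lch(X)\simeq\Lch(X')\times\fD(X_0).$$
The unit axiom is vacuous over $X_0$, so
$$\Lun(X)\simeq\Lun(X')\times\fD(X_0)_{u/}.$$

Restriction also gives a functor
$$\Fact^{\un}(X)\to\Fact^{\un}(X')\times\fD(X_0)_{u/}.$$
Both sides are monadic over $\Lch(X)$, and by Proposition \ref{p:add}(b) the induced map of monads is invertible. So this functor is an equivalence. The theorem for $X$ now follows from the theorem for $X'$. \qed

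\ssec{Sharpness}\label{ss:sharp}

\sssec{Isolated points}

Suppose that $X_0\neq\emptyset$. The maps $\id_u$ and $0:u\to u$ are non-isomorphic objects of $\fD(X_0)_{u/}$ with the same underlying sheaf. By Section \ref{sss:isolated}, they give non-isomorphic unital structures on one factorization coalgebra. So $G$ is an equivalence onto a subcategory \emph{if and only if} $X$ has no isolated points.

\sssec{Coalgebras that do not factorize}

Let $X\neq\emptyset$, and let $\mathcal U$ be the $\infty$-category of commutative coalgebras in $\fD(\Ran^{\un}X)$ whose counit is invertible at the empty set. Evaluation on $X$ is a colimit-preserving functor $\mathcal U\to\fD(X)_{\omega_X/}$ of presentable $\infty$-categories. Let $\rho$ be its right adjoint.

By Lemma \ref{l:strata}, the non-unital coalgebra underlying $\rho(\omega_X\xrightarrow{e}M)$ represents the functor $B\mapsto\Map(B_{\pt},M)$. So it does not depend on $e$. Take $M=\omega_X$. For $e=0$, this object of $\mathcal U$ receives a map from $\Lambda_\emptyset$, while for $e=\id$ it does not. So without factorization a unital structure is not unique.

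\sssec{Incoherent units}\label{sss:euler}

Take D-modules on a smooth $X$ of dimension $d$ with non-zero Euler class $\chi\in H^{2d}(X)$, such as $\mathbb P^1$. Let $A=u\otimes_kk[\epsilon]/(\epsilon^2)$, with $\epsilon$ in degree $-2d$. The map $\chi:\Delta_*\omega_X\to\Delta_*\omega_X[2d]$ factors through $\omega_{X\times X}$, so its composite with the residue is null. Hence $1+\chi\epsilon$ is a unit of $A$ that is not homotopic to $1$. By Theorem \ref{t:property}(b), it underlies no homomorphism $u\to A$. Thus a unit in the homotopy category guarantees that a coherent unit exists, but need not be homotopic to it.

\begin{thebibliography}{GLC}

\bibitem[BD]{BD} Beilinson, A.; Drinfeld, V. Chiral algebras. AMS Colloquium Publications 51, 2004.

\bibitem[Bo]{Bo} Bourbaki, N. Lie groups and Lie algebras, Chapters 1--3. Springer, 1989.

\bibitem[CE]{CE} Cartan, H.; Eilenberg, S. Homological algebra. Princeton University Press, 1956.

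\bibitem[CF]{CF} Chen, L.; Fu, Y. An extension of the Kazhdan--Lusztig equivalence. arXiv:2111.14606.

\bibitem[FG]{FG} Francis, J.; Gaitsgory, D. Chiral Koszul duality. Selecta Math. (N.S.) 18 (2012), 27--87. arXiv:1103.5803.

\bibitem[Fr1]{Fr1} Fresse, B. Koszul duality of operads and homology of partition posets. Contemp. Math. 346 (2004), 115--215.

\bibitem[Fr2]{Fr2} Fresse, B. Modules over operads and functors. Lecture Notes in Mathematics 1967, Springer, 2009.

\bibitem[Ga]{Ga} Gaitsgory, D. The Atiyah--Bott formula for the cohomology of the moduli space of bundles on a curve. arXiv:1505.02331.

\bibitem[GLC]{GLC} Arinkin, D.; Beraldo, D.; Campbell, J.; Chen, L.; Faergeman, J.; Gaitsgory, D.; Lin, K.; Raskin, S.; Rozenblyum, N. Proof of the geometric Langlands conjecture II: Kac--Moody localization and the FLE. arXiv:2405.03648.

\bibitem[GR]{GR} Gaitsgory, D.; Rozenblyum, N. A study in derived algebraic geometry, I and II. Mathematical Surveys and Monographs 221, AMS, 2017.

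\bibitem[He]{He} Heuts, G. Koszul duality and a conjecture of Francis--Gaitsgory. arXiv:2408.06173.

\bibitem[Ho]{Ho} Ho, Q.~P. The Atiyah--Bott formula and connectivity in chiral Koszul duality. arXiv:1610.00212.

\bibitem[Kn]{Kn} Knudsen, B. Higher enveloping algebras. Geom. Topol. 22 (2018), 4013--4066.

\bibitem[LH]{LH} Lef\`evre-Hasegawa, K. Sur les $A_\infty$-cat\'egories. Thesis, Universit\'e Paris 7, 2003.

\bibitem[Lu]{Lu} Lurie, J. Higher algebra. September 2017 version.

\bibitem[LZ]{LZ} Liu, Y.; Zheng, W. Enhanced six operations and base change theorem for higher Artin stacks. arXiv:1211.5948.

\bibitem[Na]{Na} Nafcha, E. Nodal degeneration of chiral algebras I: Global structure and gluing formula. arXiv:2603.30037.

\bibitem[Ne]{Ne} Neeman, A. The chromatic tower for $D(R)$. Topology 31 (1992), 519--532.

\bibitem[Ra]{Ra} Raskin, S. Chiral categories. Preprint.

\end{thebibliography}

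\end{document}
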